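# Equivalence of weighted height-deterministic pushdown automata via skew power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that equivalence of real-time height-deterministic pushdown automata with rational weights, accepting by empty stack, is decidable in exponential space. The automata may be nondeterministic, the weights may cancel, and the two stacks need not be synchronized. The result covers multiplicity equivalence and equivalence of probabilistic automata of this kind. The proof shows that two inequivalent automata differ on a word along which both stacks have at most exponential height. It uses linear algebra over a ring of skew power series in place of balancing.

## 1 Introduction

Language equivalence of deterministic pushdown automata (DPDA) is decidable by a theorem of Sénizergues [14]. The best published upper bound we know is TOWER [17, 7]. Jančar [8] reworked the proof for the more general bisimilarity problem so that its complexity could be analysed, and that problem is now known to be Ackermann-complete [9, 20].

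These proofs compare two configurations at a time and replace parts of one by parts of the other. This does not extend directly to automata with weights. After reading a word, such an automaton is in a linear combination of exponentially many configurations, whose contributions may cancel. Equivalence of weighted pushdown automata includes multiplicity equivalence of context-free grammars and equivalence of probabilistic pushdown automata. Its decidability is a long-standing question [3, 1].

We consider *height-deterministic* automata [12], in which the stack height is a function of the input read so far. All real-time DPDA and all visibly pushdown automata have this property. If two weighted automata are synchronized, meaning that they have the same height function, they can be compared by a product construction. For visibly pushdown automata this gives a problem equivalent to arithmetic circuit identity testing [10]. Without synchronization no such product is available, and inclusion is undecidable already for one-state deterministic automata [4].

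We prove that **equivalence of real-time height-deterministic automata with weights in $\mathbb Q$, accepting by empty stack, is in EXPSPACE, with no synchronization assumed.** We know of no published decidability proof for this problem, even with nonnegative weights.

The result does not settle the complexity of general DPDA equivalence, nor multiplicity equivalence of arbitrary grammars. Silent steps and acceptance with a nonempty stack are not covered, and we prove no matching lower bound.

*Proof overview.* To a word $u$ we attach a power series $\varphi_i(u)$ in one variable $t$, which sums up the values of the $i$-th automaton on the extensions of $u$. It depends only on the function computed, and its order of vanishing at $t=0$ bounds the stack height after $u$.

Let $w$ be a shortest word with $\varphi_1(w)\ne\varphi_2(w)$. We cut all words at all positions, and weight the cut $(u,v)$ by $\varphi_i(u)$. The resulting *cut series* satisfies a small **linear** system of equations. The coefficients of this system involve complicated noncommutative series, but we treat those as scalars and count only the degree of the commutative functions of $t$.

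A dimension argument then writes the difference of the two cut series as a fraction of small degree. For each proper prefix $u$ of $w$, the common value $\varphi_1(u)=\varphi_2(u)$ appears among the lowest coefficients of this difference. Hence it cannot vanish to a high order, and the stacks stay low along $w$.

*Further remarks on related research.* The unweighted deterministic case of our class was shown decidable in [13]. Sénizergues [15] treated deterministic pushdown transducers with outputs in a free group. Synchronized families are studied in [2, 12]. For higher-order recursion schemes, equivalence was recently shown undecidable [19].

Several ingredients come from elsewhere:

- Embedding noncommutative coefficients in a division ring and counting dimensions is the idea of Harju and Karhumäki [5].
- Bézout's inequality bounds the vanishing of commutative algebraic series; see [1].
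- Squaring an automaton to prevent cancellation is used in [18, 10].

What is added here is the weighting of cuts by $\varphi_i(u)$, and the resulting bound on stack heights.

*Organization of the paper.* Section 2 gives the definitions and Section 3 states the main theorem. Section 4 proves an algebraic lemma, Section 5 shows that it applies to cut series, and Section 6 derives the bound on stack heights. Section 7 gives the algorithm.

## 2 Basic Notions and Facts

We fix a finite alphabet $\Sigma$ and write $\varepsilon$ for the empty word. For a nonzero Laurent series $\phi$ in $t$, $\operatorname{ord}\phi$ is the least exponent with a nonzero coefficient.

**Weighted pushdown automata.** An *automaton* $\mathcal A$ over a field consists of:

- finite sets $S$ of states and $\Gamma$ of stack symbols;
- finitely many rules $sX\xrightarrow{a,c}s'\alpha$, where $a\in\Sigma$, $\alpha\in\Gamma^*$, $|\alpha|\le2$, and $c$ is a weight;
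- a nonempty set of initial configurations $sX\in S\Gamma$, each with a weight;
- a column vector $\rho$ of final weights, indexed by $S$.

A *configuration* is a word $s\beta\in S\Gamma^*$, and its *height* is $|\beta|$. The rule above takes $sX\beta$ to $s'\alpha\beta$ and reads $a$. The weight of a run is the product of the weights of its rules. By a run *on* $u$ we mean a run that starts in an initial configuration and reads $u$.

Let $\operatorname{wt}(u,C)$ be the total weight of the runs on $u$ that end in $C$, initial weights included. The automaton computes
$$f_{\mathcal A}(u)=\sum_{s\in S}\operatorname{wt}(u,s)\,\rho(s),$$
so only runs ending with the empty stack contribute. Two automata are *equivalent* if they compute the same function.

**Height-determinism and squares.** An automaton is *height-deterministic* if, for each $u$, all runs on $u$ end in configurations of the same height. This height is denoted $h(u)$ when such a run exists.

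The *square* $\mathcal A^2$ has states $S^2$ and stack symbols $\Gamma^2$. Its rules are the pairs of rules of $\mathcal A$ with the same letter and the same $|\alpha|$. Its initial configurations are pairs of initial configurations, and all weights are multiplied. We identify its configurations with pairs of configurations of equal height.

**Proposition 1.** *If $\mathcal A$ is height-deterministic, then so is $\mathcal A^2$, with the same heights. Moreover $\operatorname{wt}(u,(C,C'))=\operatorname{wt}(u,C)\operatorname{wt}(u,C')$, and hence $f_{\mathcal A^2}=f_{\mathcal A}^2$.*

*Proof.* Two runs on $u$ have equal heights before and after each step, so at each step they use rules with the same $|\alpha|$. Thus the runs of $\mathcal A^2$ on $u$ are exactly the pairs of runs of $\mathcal A$ on $u$. ∎

Height-determinism can be checked in polynomial time by pushdown reachability in $\mathcal A^2$. It fails exactly when, in some reachable pair of configurations, the same letter enables rules with different $|\alpha|$.

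**Profiles.** Let $\mathcal A$ be height-deterministic over $\mathbb Q$, let $f=f_{\mathcal A}$, and let $y$ be an indeterminate. Let $\mathcal B$ be the disjoint union of $\mathcal A$ and $\mathcal A^2$, with the initial weights of $\mathcal A^2$ multiplied by $y$. Then $\mathcal B$ is height-deterministic, has the same heights as $\mathcal A$, and computes $f+yf^2$. The *profile* of a word $u$ is
$$\varphi(u)=\sum_{v\in\Sigma^*}\bigl(f(uv)+y\,f(uv)^2\bigr)\,t^{|v|}.$$

**Proposition 2.**
1. *The constant term of $\varphi(u)$ determines $f(u)$.*
2. *If $\varphi(u)\ne0$, then $\varphi(u')\neq0$ for every prefix $u'$ of $u$.*
3. *If $\varphi(u)\ne0$, then $\mathcal A$ has a run on $u$, and $h(u)\le\operatorname{ord}\varphi(u)$.*

*Proof.* Point 1 is clear. The coefficient of $yt^k$ is a sum of rational squares. So the coefficient of $t^k$ is nonzero if and only if $f(uv)\ne0$ for some $v$ of length $k$, which gives point 2. For such a $v$, some run on $uv$ empties the stack. It has height $h(u)$ after $u$, and each step lowers the height by at most one. This gives point 3. ∎

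For a stack symbol $X$ of $\mathcal B$, let $\Psi_X$ be the matrix whose entry $(s,s')$ is the sum of $(\text{weight})\cdot t^{\text{length}}$ over all runs from $sX$ to $s'$. Put $\Psi_{X_1\cdots X_k}=\Psi_{X_1}\cdots\Psi_{X_k}$, and let $\Psi_\varepsilon$ be the identity matrix. Put $\psi_{s\beta}=e_s\Psi_\beta\rho$, where $e_s$ is the unit row vector. With $\operatorname{wt}$ and $\rho$ referring to $\mathcal B$, we have
$$\varphi(u)=\sum_C\operatorname{wt}(u,C)\,\psi_C, \tag{1}$$
$$\Psi_X[s,s']=t\sum_{sX\xrightarrow{a,c}s_1\alpha}c\,\Psi_\alpha[s_1,s']. \tag{2}$$

**Convention.** From now on we fix height-deterministic automata $\mathcal A_1,\mathcal A_2$ over $\mathbb Q$, each with at most $n$ states and at most $n$ stack symbols. The index $i\in\{1,2\}$ marks the associated objects $f_i,h_i,\mathcal B_i,\varphi_i$. Each $\mathcal B_i$ has at most $\nu=n+n^2$ states and at most $\nu$ stack symbols. We put $\delta=3^{2\nu^3}$.

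Let $z$ be another indeterminate and let $K$ be the algebraic closure of $\mathbb Q(y)((z))$. Substituting $z$ for $t$ turns a profile, or an entry of $\Psi_X$, into an element of $K$. We write $\varphi_i(u)(z)$ and $\Psi_X(z)$ for the results.

**The function field.** Let $\mathbb F\subseteq K((t))$ be generated over $K$ by $t$ and the entries of all matrices $\Psi_X$ of $\mathcal B_1$ and $\mathcal B_2$.

We use standard facts on function fields in one variable [16, Chapter 1]. Places are viewed as normalized valuations $\pi$. Every $\phi\neq0$ satisfies $\sum_\pi\pi(\phi)=0$. For an effective divisor $Z$ we put
$$L_k=\{\phi\in\mathbb F\mid \pi(\phi)\ge-kZ(\pi)\text{ for all places }\pi\}.$$
These are finite-dimensional $K$-spaces with $K\subseteq L_k$ and $L_kL_{k'}\subseteq L_{k+k'}$. They satisfy $\dim L_{k+1}\le\dim L_k+\deg Z$.

**Proposition 3.** *The field $\mathbb F$ is a function field in one variable over $K$. It has an effective divisor $Z$ such that:*
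1. *$L_1$ contains $t$ and all entries of all $\Psi_X$;*
2. *$k+1\le\dim L_k$ and $\dim L_{k+1}\le\dim L_k+\delta$ for all $k\ge0$;*
3. *every nonzero $\phi\in L_k$ satisfies $0\le\operatorname{ord}\phi\le k\delta$.*

*Proof.* Regard (2), for both automata, as a system of $n_0\le2\nu^3$ polynomial equations of degree at most 3, in $t$ and $n_0$ unknowns. At the origin its Jacobian with respect to the unknowns is the identity. So its zero set is smooth of dimension one there, and exactly one irreducible component $\mathcal C$ passes through the origin.

The series $(t,\Psi)$ form a nonconstant formal branch through the origin. Hence $\mathbb F$ is the function field of the curve $\mathcal C$. By Bézout's inequality [6], the degrees of the components of the zero set sum to at most $3^{n_0}$. Thus $\deg\mathcal C\le\delta$.

Let $Z$ be the pull-back of the hyperplane at infinity to the normalization of the projective closure of $\mathcal C$. Then $\deg Z\le\delta$, and the coordinate functions lie in $L_1$. Point 2 follows, since $1,t,\dots,t^k\in L_k$.

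The place $\operatorname{ord}$ lies over the origin, so $Z(\operatorname{ord})=0$. For nonzero $\phi\in L_k$ we get
$$0\le\operatorname{ord}\phi=-\sum_{\pi\ne\operatorname{ord}}\pi(\phi)\le k\delta. \qquad ∎$$

We fix this $Z$ and the spaces $L_k$.

## 3 Main Result (Counterexamples with Low Stacks)

The numbers in Table 1 depend only on $n$, and each is at most $2^{O(n^6)}$.

| Number | Value | What it bounds |
|---|---|---|
| $\nu$ | $n+n^2$ | states and stack symbols of $\mathcal B_i$ |
| $\delta$ | $3^{2\nu^3}$ | degree of the curve $\mathcal C$ |
| $N$ | $4\nu^6$ | dimension of the linear system in Section 5 |
| $B$ | $(N\delta+1)\delta$ | stack height in the main part of a counterexample |
| $D$ | $(B+1)\delta+1$ | length of the final part of a counterexample |

*Table 1: Numbers determined by $n$.*

**Theorem 4.** *If $f_1\ne f_2$, then $f_1(w)\ne f_2(w)$ for some word $w$ of length at most $2^{2^{O(n^6)}}$ such that no run of $\mathcal A_1$ or $\mathcal A_2$ on a prefix of $w$ exceeds height $B+D$. Equivalence of height-deterministic automata over $\mathbb Q$ is in EXPSPACE.*

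A *simple grammar* is a deterministic one-state automaton. A *linear translation* over it gives each rule $X\xrightarrow{a}Y_1\cdots Y_k$ an output pattern. The pattern is a word consisting of output letters and of the translations of $Y_1,\dots,Y_k$, each used at most once and in any order.

**Corollary 5.** *The following problems are in EXPSPACE. In each of them the automata are real-time and accept by empty stack.*
1. *Do two height-deterministic automata have the same number of accepting runs on every word?*
2. *Do two height-deterministic probabilistic automata accept every word with the same probability?*
3. *Are two weighted visibly pushdown automata equivalent, when they may partition $\Sigma$ differently into calls, returns and internal letters?*
4. *Are two linear translations over two simple grammars equal?*

*Proof.* Points 1–3 are special cases of Theorem 4.

For point 4, embed the output words in the monoid of $2\times2$ integer matrices. Represent a word by its four matrix entries and a fifth coordinate equal to 1. Each output pattern is then a multilinear map of these vectors. Its coefficients define a one-state automaton whose stack symbols are pairs of a grammar symbol and a coordinate.

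Every run projects to the unique run of the grammar, so this automaton is height-deterministic. We apply Theorem 4 once for each coordinate; the fifth coordinate compares the domains. ∎

Point 1 includes language equivalence of real-time DPDA accepting by empty stack.

## 4 Bounding the Orders of Lowest Coefficients

This section does not mention automata. We build a ring that contains pairs of words and in which linear dependence can be found by counting. We then consider a series defined by a linear system whose dependence on $\mathbb F$ has degree one. We show that the coefficients of its lowest homogeneous part have small order.

**Skew power series.** Take commuting indeterminates $\xi_{a,j}$ and $\xi'_{a,j}$, for $a\in\Sigma$ and $j\in\mathbb Z$. For a field $E\supseteq K$, let $\sigma$ be the $E$-automorphism of $E(\xi,\xi')$ that maps $\xi_{a,j}$ to $\xi_{a,j+1}$ and fixes every $\xi'_{a,j}$. Define $\sigma'$ symmetrically.

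Let $\mathbb S(E)$ be the ring of series $\sum_{j,j'\ge0}c_{jj'}\tau^j\tau'^{\,j'}$ with $c_{jj'}\in E(\xi,\xi')$, subject to
$$\tau c=\sigma(c)\tau,\qquad \tau'c=\sigma'(c)\tau',\qquad \tau\tau'=\tau'\tau .$$
The field $E$ is central. *Degree* means total degree in $\tau,\tau'$. The *lowest part* of a nonzero series is its nonzero homogeneous component of least degree. The ring is a domain, and the lowest part of a product is the product of the lowest parts.

We write $\mathbb S=\mathbb S(K)$. A skew power series ring over a left Noetherian ring, twisted by an automorphism, is left Noetherian. A left Noetherian domain has a division ring of left fractions [11, §1.4 and §2.1]. Applying the first fact twice and then the second, we obtain:

(∗) *Any family of more than $m$ vectors in $\mathbb S^m$ is left linearly dependent over $\mathbb S$.*

Let $\mathbb SL_k$ be the $\mathbb S$-span of $L_k$ in $\mathbb S(\mathbb F)$. The fields $\mathbb F$ and $K(\xi,\xi')$ are linearly disjoint over $K$. Hence a $K$-basis of $L_k$ is a basis of $\mathbb SL_k$ as a left $\mathbb S$-module.

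**Monomials.** A *monomial* is a product of indeterminates $\xi_{a,j},\xi'_{a,j}$ followed by some $\tau^j\tau'^{\,j'}$. A product of monomials is a monomial. A *polynomial* is a finite $\mathbb F$-linear combination of monomials. By its *coefficients* we mean these elements of $\mathbb F$.

For a place $\pi$ and a nonzero polynomial $P$, let $\pi(P)$ be the least value of $\pi$ on the coefficients of $P$. Gauss's lemma holds:
$$\pi(PP')=\pi(P)+\pi(P'). \tag{3}$$
To see this, scale $P$ and $P'$ so that both have value 0. Their reductions modulo $\pi$ are nonzero elements of the domain $\mathbb S$, so the reduction of $PP'$ is nonzero.

**Linear presentations.** A *presentation of dimension $N$* of $G\in\mathbb S(\mathbb F)$ is a pair of equalities
$$G=\lambda\mathbf g+G_\circ,\qquad \mathbf g=\mathbf b+J\mathbf g,$$
with the following properties:

- $\lambda\in K^{1\times N}$, $G_\circ\in\mathbb S$, and $\mathbf g\in\mathbb S(\mathbb F)^N$;
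- the entries of the column $\mathbf b$ and of the $N\times N$ matrix $J$ lie in $\mathbb SL_1$;
- the entries of $J$ have no component of degree 0.

**Lemma 6.** *Let $G\ne0$ have a presentation of dimension $N$, and suppose that its lowest part $G_0$ is a polynomial. Then every nonzero coefficient $\phi$ of $G_0$ satisfies $\operatorname{ord}\phi\le(N\delta+1)\delta$.*

*Proof.* Put $k=N\delta$. Multiply $\lambda$ and each of the $N$ rows of $I-J$ by each element of a basis of $L_k$. This gives $(N+1)\dim L_k$ vectors in $(\mathbb SL_{k+1})^N$, which is a free left $\mathbb S$-module of rank $N\dim L_{k+1}$. By Proposition 3(2),
$$N\dim L_{k+1}\le N\dim L_k+N\delta<(N+1)\dim L_k .$$
By (∗) there are $Q\in\mathbb SL_k$ and a row $\mathbf r$ over $\mathbb SL_k$, not both zero, such that
$$Q\lambda=\mathbf r(I-J).$$
If $Q=0$, then $\mathbf r=\mathbf rJ$. This forces $\mathbf r=0$, because multiplication by $J$ raises the least degree. So $Q\ne0$, and
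$$QG=\mathbf r(I-J)\mathbf g+QG_\circ=\mathbf r\mathbf b+QG_\circ\in\mathbb SL_{k+1}.$$

Let $Q_0$ and $P_0$ be the lowest parts of $Q$ and $QG$, so that $Q_0G_0=P_0$. Multiply this equation on the left by a common denominator from $K[\xi,\xi']$. We may then assume that $Q_0$ is a polynomial with coefficients in $L_k$, and that $P_0$ is a polynomial with coefficients in $L_{k+1}$.

Fix a nonzero coefficient $\theta$ of $Q_0$. By (3), every place $\pi$ satisfies
$$\pi(\theta\phi)\ge\pi(Q_0)+\pi(G_0)=\pi(P_0)\ge-(k+1)Z(\pi).$$
Thus $\theta\phi\in L_{k+1}$. Proposition 3(3) gives $\operatorname{ord}\theta\ge0$ and $\operatorname{ord}(\theta\phi)\le(k+1)\delta$, and the claim follows. ∎

## 5 Cut Series and Their Presentations

We now encode a pair of words as a monomial and define the cut series. At a cut, a run has some pending stack symbols. Each of them contributes a factor to the suffix and a factor to the profile. Each symbol that was popped earlier contributes a factor to the prefix. These three kinds of factors commute with one another, and this is why the cut series satisfies a linear system.

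**Pairs of words.** For $u=a_1\cdots a_k$ and $v=b_1\cdots b_l$, put
$$\langle u,v\rangle=(\xi_{a_1,0}\tau)\cdots(\xi_{a_k,0}\tau)\cdot(\xi'_{b_l,0}\tau')\cdots(\xi'_{b_1,0}\tau').$$
This is a monomial of degree $|uv|$. The letter $a_j$ appears in it as $\xi_{a_j,j-1}$, and the letters of $v$ are recorded similarly, so distinct pairs give distinct monomials. We have
$$\langle u',v'\rangle\,\langle u,v\rangle=\langle u'u,vv'\rangle. \tag{4}$$
We extend the notation bilinearly to noncommutative power series over $K$. In particular, elements $\langle F,\varepsilon\rangle$ commute with elements $\langle\varepsilon,F'\rangle$.

**The cut series.** We define
$$G_i=\sum_{u,v\in\Sigma^*}\varphi_i(uv)(z)\cdot\varphi_i(u)\cdot\langle u,v\rangle\;\in\mathbb S(\mathbb F).$$
The first factor lies in $K$. The second lies in $\mathbb F$, by (1).

**Lemma 7.** *Each $G_i$ has a presentation of dimension at most $2\nu^6$. Hence $G_1-G_2$ has one of dimension $N$.*

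*Proof.* We drop the index $i$. Let $S$ and $\rho$ refer to $\mathcal B$.

*Step 1: the suffix is described by a product of matrices.* For a configuration $C$ of $\mathcal B$, let $R_C$ be the sum of
$$(\text{weight})\cdot\psi_{C'}(z)\cdot(\text{word read})$$
over all runs from $C$, where $C'$ is the last configuration of the run. By (1),
$$\sum_v\varphi(uv)(z)\,v=\sum_C\operatorname{wt}(u,C)\,R_C. \tag{5}$$

Define two $S\times S$ matrices of noncommutative series:

- $M_X[s,s']$ is the sum of $(\text{weight})\cdot(\text{word read})$ over all runs from $sX$ to $s'$.
- $O_X[s,s']$ is the sum of $(\text{weight})\cdot\Psi_\beta(z)[s'',s']\cdot(\text{word read})$ over all runs from $sX$ to configurations $s''\beta$ with $\beta\ne\varepsilon$.

Put
$$\widehat M_X=\begin{pmatrix}M_X&O_X\\0&\Psi_X(z)\end{pmatrix},\qquad \hat e_s=(e_s,0),\qquad\hat\rho=\begin{pmatrix}\rho\\ \rho\end{pmatrix}.$$
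A run from $sX_1\cdots X_k$ either empties the stack, or there is a first $X_j$ whose removal it does not complete. Summing over these cases gives
$$R_{s\beta}=\hat e_s\widehat M_\beta\,\hat\rho,\qquad\text{where }\widehat M_{X_1\cdots X_k}=\widehat M_{X_1}\cdots\widehat M_{X_k}.$$

*Step 2: passing to the square.* By (1), (5) and Proposition 1,
$$G=\sum_u\sum_{(C,C')}\operatorname{wt}\bigl(u,(C,C')\bigr)\,\langle u,R_C\rangle\,\psi_{C'}, \tag{6}$$
where $(C,C')$ ranges over the configurations of $\mathcal B^2$.

To such a configuration $(s\beta,s'\beta')$ we attach a column $V$ with $2|S|^2$ entries,
$$V(s\beta,s'\beta')[j,j']=\bigl\langle\varepsilon,(\hat e_s\widehat M_\beta)_j\bigr\rangle\,(e_{s'}\Psi_{\beta'})_{j'}.$$
Then $\langle\varepsilon,R_C\rangle\psi_{C'}=(\hat\rho\otimes\rho)^{\mathsf T}V(C,C')$.

By (4), adding a symbol $\mathbf Y=(Y,Y')$ at the bottom of the stack multiplies $V$ on the left by the matrix
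$$T_{\mathbf Y}[(j,j'),(k,k')]=\bigl\langle\varepsilon,\widehat M_Y[k,j]\bigr\rangle\,\Psi_{Y'}[k',j'].$$
The entries of $T_{\mathbf Y}$ lie in $\mathbb SL_1$ and commute with every $\langle u,\varepsilon\rangle$.

*Step 3: the linear system.* Let $p$ be a state and $\mathbf X$ a stack symbol of $\mathcal B^2$. Consider all runs from $p\mathbf X$ that end with a nonempty stack. Let $\mathbf g[p,\mathbf X]$ be the sum, over these runs, of
$$(\text{weight})\cdot\langle\text{word read},\varepsilon\rangle\cdot V(\text{last configuration}).$$
Only finitely many runs contribute to each degree, so the sum is defined. Let $M_{\mathbf Y}$ be defined for $\mathcal B^2$ as $M_X$ was for $\mathcal B$.

We split the runs according to their first rule. If that rule leaves two symbols, we split further according to whether the upper one is eventually removed. This gives
$$\begin{aligned}
\mathbf g[p,\mathbf X]={}&V(p\mathbf X)+\sum_{p\mathbf X\xrightarrow{a,c}q\mathbf Y}c\,\langle a,\varepsilon\rangle\,\mathbf g[q,\mathbf Y]\\
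&+\sum_{p\mathbf X\xrightarrow{a,c}q\mathbf Y_1\mathbf Y_2}c\,\langle a,\varepsilon\rangle\Bigl(T_{\mathbf Y_2}\,\mathbf g[q,\mathbf Y_1]+\sum_{q'}\bigl\langle M_{\mathbf Y_1}[q,q'],\varepsilon\bigr\rangle\,\mathbf g[q',\mathbf Y_2]\Bigr).
\end{aligned}$$
This has the form $\mathbf g=\mathbf b+J\mathbf g$. All entries of $\mathbf b$ and $J$ lie in $\mathbb SL_1$. Every entry of $J$ is a sum of terms with a factor $\langle a,\varepsilon\rangle$, so it has no component of degree 0. The number of scalar unknowns is at most $\nu^2\cdot\nu^2\cdot2\nu^2$.

In (6), the runs ending with a nonempty stack contribute a $K$-linear combination of entries of $\mathbf g$. For an empty stack, $R_C$ and $\psi_{C'}$ lie in $K$, so the remaining runs contribute an element $G_\circ$ of $\mathbb S$. This is the required presentation.

For $G_1-G_2$ we take the direct sum of the two systems and pad it with zeros. ∎

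## 6 Analysis of a Shortest Disagreement of Profiles

Before the profiles first disagree, the two cut series cancel. At the length of the first disagreement, they leave the common profiles of the prefixes as lowest coefficients. Lemma 6 bounds the orders of these profiles, and hence the stack heights. A disagreement of profiles at a low height then yields a counterexample after few further letters.

**Lemma 8.** *Let $w$ be a shortest word with $\varphi_1(w)\ne\varphi_2(w)$, and let $u$ be a proper prefix of $w$. Then both $\mathcal A_1$ and $\mathcal A_2$ have a run on $u$, and $h_1(u),h_2(u)\le B$.*

*Proof.* By the minimality of $w$ we have $\varphi_1(u)=\varphi_2(u)$; call this series $\phi$. One of $\varphi_1(w),\varphi_2(w)$ is nonzero, so $\phi\ne0$ by Proposition 2(2).

Put $G=G_1-G_2$. The coefficient of $\langle u',v'\rangle$ in $G$ is
$$\varphi_1(u'v')(z)\,\varphi_1(u')-\varphi_2(u'v')(z)\,\varphi_2(u').$$
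It vanishes whenever $|u'v'|<|w|$. Write $w=uv$. The coefficient of $\langle u,v\rangle$ is $\kappa\phi$, where
$$\kappa=\varphi_1(w)(z)-\varphi_2(w)(z)$$
is a nonzero element of $K$.

So the lowest part of $G$ has degree $|w|$, it is a polynomial, and $\kappa\phi$ is one of its coefficients. Lemmas 6 and 7 give $\operatorname{ord}\phi\le B$. Proposition 2(3), applied to each automaton, finishes the proof. ∎

Call a word $u$ *low* if both automata have a run on $u$ that never exceeds height $B$. By height-determinism, *no* run on a low word exceeds height $B$. The empty word is low.

**Lemma 9.** *If $f_1\ne f_2$, then $f_1(uv)\ne f_2(uv)$ for some low word $u$ and some word $v$ with $|v|\le D$.*

*Proof.* By Proposition 2(1), the profiles disagree on some word. Let $w$ be a shortest such word. Let $u$ be $w$ without its last letter, or $u=\varepsilon$ if $w=\varepsilon$. By Lemma 8, $u$ is low. Hence every run of $\mathcal B_1$ or $\mathcal B_2$ on $w$ ends at height at most $B+1$.

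By (1) and Proposition 3(1), $\varphi_1(w)-\varphi_2(w)$ is a nonzero element of $L_{B+1}$. By Proposition 3(3), its order is at most $(B+1)\delta$. So there is a word $v'$ with $|v'|\le(B+1)\delta$ such that $f_1+yf_1^2$ and $f_2+yf_2^2$ differ on $wv'$.

Then $f_1(wv')\ne f_2(wv')$, and $wv'=uv$ for a word $v$ with $|v|\le D$. ∎

## 7 Completing the Proof of Theorem 4

It remains to test the words provided by Lemma 9. Truncating the two stacks separately could create false counterexamples, since the two height functions differ. We therefore multiply the difference of the truncated functions by a factor that vanishes unless both truncations are exact.

We use two facts about finite automata with weights in $\mathbb Q$ [18, 10]. If such an automaton has $m$ states and computes a nonzero function, then the function is nonzero on some word of length less than $m$. Moreover, testing whether the function is zero is in NC, and hence in polylogarithmic space.

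*Proof of Theorem 4.* Let $\#$ be a new letter. We define functions $r_i$ and $F_i$ on words $u\#v$ with $u,v\in\Sigma^*$ and $|v|\le D$. They are zero on all other words.

- $r_i(u\#v)$ is the number of runs of $\mathcal A_i$ on $u$ that never exceed height $B$.
- $F_i(u\#v)$ is defined like $f_i(uv)$, but using only the runs that do not exceed height $B$ while reading $u$.

Each of these functions is computed by a finite weighted automaton. Its state records a configuration of height at most $B+D$, whether $\#$ has been read, and the number of letters read since then. Taking products and a difference, we get a finite weighted automaton with $m=2^{2^{O(n^6)}}$ states for the pointwise product
$$E=r_1\,r_2\,(F_1-F_2).$$

Let $|v|\le D$. If $u$ is not low, then $r_1r_2$ vanishes on $u\#v$. If $u$ is low, then $r_1r_2$ is positive on $u\#v$, and $F_i(u\#v)=f_i(uv)$ for $i=1,2$. By Lemma 9, $E$ is therefore identically zero if and only if $f_1=f_2$.

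If $E$ is not identically zero, it is nonzero on some $u\#v$ of length less than $m$. Then $u$ is low and $|v|\le D$. So $uv$ is a counterexample with the stated bounds on length and height.

Finally, the states of the automaton for $E$ have descriptions of exponential length, and each of its weights can be computed in exponential space. We run the polylogarithmic-space zero test on this automaton, recomputing its input bits whenever they are needed. The total space is exponential in the size of $\mathcal A_1$ and $\mathcal A_2$. ∎

*Remark.* Height-determinism lets us square an automaton and makes truncation exact. The absence of silent steps and acceptance by empty stack give Proposition 2(3). Without them, a tall stack can have a profile of small order, and this prevents the proof from reaching arbitrary DPDA.
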